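\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bb}[1]{[\![#1]\!]}
\newcommand{\BB}[1]{\Bigl[\!\!\Bigl[#1\Bigr]\!\!\Bigr]}
\numberwithin{equation}{section}

\title[Ground states at fixed mass]{Exact multiplicity at fixed mass and sharp stability of ground states for nonlinear Schr\"odinger equations with attractive inverse-power potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the monotonicity of the mass along the branch of ground states of the focusing nonlinear Schr\"odinger equation with an attractive inverse-power potential, in every dimension and for all admissible exponents. In the mass-supercritical case the mass has exactly one critical point, which is a nondegenerate maximum. In the other cases it has none. This gives the exact number of ground states of any prescribed mass and decides their orbital stability at every frequency.
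\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Aim}
The subject of this paper is the equation
\begin{equation}\label{sp}
-\Delta\phi-\frac{\gamma}{|x|^\alpha}\phi+\omega\phi-|\phi|^{p-1}\phi=0,\quad x\in\R^N,
\end{equation}
under the standing assumptions
\begin{equation}\label{asmp}
N\ge1,\quad\gamma>0,\quad0<\alpha<\min\{N,2\},\quad1<p<2^*-1.
\end{equation}
Here $2^*=2N/(N-2)$ for $N\ge3$, and $2^*=\infty$ otherwise. A solution $\phi$ yields the standing wave $e^{i\omega t}\phi$ of
\begin{equation}\label{nls}
i\partial_tu=-\Delta u-\gamma|x|^{-\alpha}u-|u|^{p-1}u.
\end{equation}
Let $-\omega_0<0$ be the lowest eigenvalue of $-\Delta-\gamma|x|^{-\alpha}$. Building on Shioji and Watanabe \cite{SW}, Fukaya \cite{F} proved that for each $\omega>\omega_0$ there is exactly one positive radial solution $\phi_\omega\in H^1(\R^N)$, and that it is nondegenerate. Two further questions then depend on the function
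\[
M(\omega):=\|\phi_\omega\|_{L^2}^2.
\]
One is uniqueness and nondegeneracy when the mass is prescribed instead of the frequency. The other is orbital stability, which is governed by the sign of $M'$ \cite{GSS}. This sign was left open for intermediate frequencies in \cite[Remark~5.4]{F}.

Fukuizumi and Ohta \cite{FO1,FO2} proved stability for $\omega$ near $\omega_0$. For large $\omega$ they proved stability if $p<1+4/N$ and instability if $p>1+4/N$. A sufficient condition for strong instability was given in \cite{FO3}.

Results for all frequencies concern $p\le1+4/N$. In one dimension, McLeod, Stuart, and Troy \cite{MST} treated bounded potentials, and Fukaya, Ikeda, and Kikuchi \cite{FIK} treated a class containing inverse powers. Noris, Tavares, and Verzini \cite{NTV} treated the ball. Hajaiej and Song \cite{HS} considered continuous potentials in any dimension, under a hypothesis on the sign of $\partial_\omega\phi_\omega(0)$ which they verified for $N=1$.

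For $p>1+4/N$ the function $M$ is not monotone, and one has to count its critical points. This was done for the one-dimensional delta potential, where the solutions are explicit \cite{FOO}. Related questions for double-power equations without potential are studied in \cite{LR,Luo,SZ}. To our knowledge, the count was not known for \eqref{sp} for any supercritical choice of $(N,\alpha,p)$. Our aim is to obtain it in the whole range \eqref{asmp}.

\subsection{Main results}
Put
\[
k:=p-1,\qquad s:=\frac N2-\frac2k<1,\qquad\beta:=\frac{Nk}2=2+ks.
\]
Thus $p>1+4/N$ means $s>0$. Let $Q$ be the positive radial $H^1$-solution of $-\Delta Q+Q=Q^p$.

\begin{theorem}\label{main}
Assume \eqref{asmp}. Then $M$ is smooth on $(\omega_0,\infty)$, $M(\omega)\to0$ as $\omega\searrow\omega_0$, and $\omega^sM(\omega)\to\|Q\|_{L^2}^2$ as $\omega\to\infty$. Moreover:
\begin{itemize}
\item[(i)] If $p\le1+4/N$, then $M'>0$ on $(\omega_0,\infty)$.
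\item[(ii)] If $p>1+4/N$, there is $\omega_*\in(\omega_0,\infty)$ such that
\[
M'>0\ \text{on }(\omega_0,\omega_*),\qquad M'<0\ \text{on }(\omega_*,\infty),\qquad M''(\omega_*)<0.
\]
\end{itemize}
\end{theorem}

In case (i) we set $\omega_*=\infty$. The linearized operator on real functions is
\[
L:=-\Delta-\gamma|x|^{-\alpha}+\omega-p\phi_\omega^{p-1}.
\]
The uniqueness and nondegeneracy theorems of \cite{F} now extend to the problem with prescribed mass as follows.

\begin{corollary}\label{cor}
Assume \eqref{asmp} and let $c>0$. The number of pairs $(\omega,\phi)$ solving \eqref{sp}, with $\omega\in\R$, $\phi\in H^1(\R^N)$ positive and radial, and $\|\phi\|_{L^2}^2=c$, is
\begin{itemize}
\item one, if $p<1+4/N$;
\item one for $c<\|Q\|_{L^2}^2$ and zero otherwise, if $p=1+4/N$;
\item two for $c<M(\omega_*)$, one for $c=M(\omega_*)$, and zero otherwise, if $p>1+4/N$.
\end{itemize}
The space $\{w\in H^1(\R^N;\R)\mid w\perp\phi_\omega,\ Lw\in\R\phi_\omega\}$ is trivial if and only if $\omega\ne\omega_*$.
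\end{corollary}

We call $e^{i\omega t}\phi_\omega$ \emph{stable} if solutions of \eqref{nls} that start sufficiently $H^1$-close to $\phi_\omega$ exist for all $t\ge0$ and remain in any prescribed $H^1$-neighborhood of $\{e^{i\theta}\phi_\omega\mid\theta\in\R\}$.

\begin{theorem}\label{stab}
Assume \eqref{asmp} and $\omega>\omega_0$. Then $e^{i\omega t}\phi_\omega$ is stable if and only if $\omega<\omega_*$.
\end{theorem}

\begin{remark}
The main contribution is Theorem~\ref{main}~(ii). Part (i) is known for $N=1$ \cite{FIK}. Its proof uses the sign-change method of \cite{MST,NTV,HS}, with Lemma~\ref{zmon} removing the need for a hypothesis on $\partial_\omega\phi_\omega(0)$.
\end{remark}

\subsection{Strategy and difficulty}
Part (ii) will follow from the next statement.

\begin{theorem}\label{fold}
Assume \eqref{asmp} and $s>0$. If $M'(\omega)=0$, then $M''(\omega)<0$.
\end{theorem}

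It is well known that at a zero of $M'$, the number $M''$ is a third variation of the action (see \cite[Section~7]{O}). Its integrand changes sign. It also vanishes exactly when $\gamma=0$ and $p=1+4/N$, so estimates that ignore scaling cannot succeed.

We therefore compute it along a deformation which transports the measure $\phi^2dx$, in the spirit of McCann \cite{Mc}. Dilations then correspond to constant velocities $h$. For $N=1$ a suitable path makes every term nonpositive. For $N\ge2$ some cubic terms in the derivative of $h$ remain. We show that $h$ is unimodal, and absorb these terms by means of Poho\v{z}aev-type identities, a maximum principle, and explicit multipliers.

\subsection{Organization of this paper}
Section~\ref{s2} collects properties of $\phi_\omega$ and $\partial_\omega\phi_\omega$. In Section~\ref{s3} we compute the third variation and prove Theorem~\ref{fold} for $N=1$. Section~\ref{s4} treats $N\ge2$. The main results are deduced in Section~\ref{s5}.

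\section{Properties of ground states}\label{s2}

\subsection{Preliminaries}
Let
\[
S_\omega(v):=\frac12\int_{\R^N}\bigl(|\nabla v|^2-\gamma|x|^{-\alpha}|v|^2+\omega|v|^2\bigr)dx-\frac1{p+1}\|v\|_{L^{p+1}}^{p+1}.
\]

\begin{proposition}[{\cite[Sections~1.2, 2.1, and Proposition~5.2]{F}}]\label{known}
For $\omega>\omega_0$, equation \eqref{sp} has a unique positive radial solution $\phi_\omega\in H^1$. It minimizes $S_\omega$ on the Nehari manifold, is continuous and strictly decreasing, and decays exponentially. The operator $L$ has one simple negative eigenvalue, and the kernel of $L+k\phi_\omega^k$ is spanned by $\phi_\omega$. The remaining spectra of both operators lie in $[c,\infty)$ for some $c>0$.
\end{proposition}

Write $\phi=\phi_\omega$. Since $L\phi=-k\phi^p$, it follows that
\begin{equation}\label{morse}
(Lw,w)\ge0\quad\text{whenever }w\perp\phi^p.
\end{equation}

Let $r=|x|$ and $\tau=\log r$. A dot denotes $\partial_\tau=r\partial_r$. We set
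\begin{gather*}
W=\phi^k,\quad B=\gamma r^{-\alpha},\quad q=-\dot\phi/\phi,\quad\lambda=\frac N2-q,\quad\eta=\frac k{k+2}r^2W,\quad\Pi=\dot q-\eta,\\
\mu=\frac{|S^{N-1}|}Mr^N\phi^2,\qquad m=\int_{-\infty}^\tau\mu\,d\tau,\qquad\bar m=1-m.
\end{gather*}
Then $dm=\mu\,d\tau$ is a probability measure and $\dot\mu=2\lambda\mu$. We write $\av f=\int f\,dm$, $\bb f=\av{r^{-2}f}$, and
\begin{equation}\label{I}
\mc If=\frac{r^2}\mu\int_{-\infty}^\tau(f-\av f)\,dm
=\frac{r^2}\mu\iint_{\tau_1<\tau<\tau_2}\bigl(f(\tau_1)-f(\tau_2)\bigr)\,dm(\tau_1)\,dm(\tau_2).
\end{equation}
For radial $\psi$ we have $L(\phi\psi)=-\phi(\mc L+kW)\psi$, where $\mc L\psi=\mu^{-1}\partial_\tau(\mu r^{-2}\dot\psi)$.

Equation \eqref{sp} becomes the Riccati equation
\begin{equation}\label{ric}
\dot q=q^2-(N-2)q+r^2(W+B-\omega).
\end{equation}
Integrating \eqref{sp} over small balls gives $q\sim r^2B/(N-\alpha)$ as $r\to0$. Since $q\ge0$ is globally defined, \eqref{ric} gives $q\sim\sqrt\omega\,r$ as $r\to\infty$. In particular,
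\begin{equation}\label{tail}
\frac1\mu\int_\tau^\infty r^a\,dm\sim\frac{r^{a-1}}{2\sqrt\omega}\quad(r\to\infty),\qquad a\in\R.
\end{equation}

We call a smooth function \emph{tame} if all its $\tau$-derivatives are $O(r^{2-\alpha})$ as $r\to0$ and grow at most polynomially in $r$ as $r\to\infty$. By \eqref{ric}, $q$ is tame. All boundary terms below vanish, because they are $O(r^{N-\alpha})$ at the origin and exponentially small at infinity.

\begin{lemma}\label{smooth}
The map $\omega\mapsto\phi_\omega\in H^1$ is smooth. The function $z:=\partial_\omega\log\phi_\omega$ is tame and $O(1+r)$. It satisfies
\begin{equation}\label{z}
(\mc L+kW)z=1,\qquad M'=2M\av z,\qquad M''=2M\av{3z^2-k(k+1)Wz^3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mc X$ consist of the $\zeta\in C^1[0,\infty)\cap C^2(0,\infty)$ with $\zeta'(0)=0$ for which the norm $|\zeta(0)|+\|\zeta'\|_\infty+\|\mc L\zeta\|_\infty$ is finite. The function $\phi e^\zeta$ solves \eqref{sp} with frequency $\omega+\delta$ if and only if
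\[
\mc L\zeta+(\zeta')^2+W(e^{k\zeta}-1)=\delta.
\]
Since $W$ decays exponentially, the left side is a smooth map from a neighborhood of $0$ in $\mc X$ to $C_b(0,\infty)$. Its derivative $\mc L+kW$ is injective by Proposition~\ref{known}.

For $f\in C_b$, put $\zeta=-\phi^{-1}L^{-1}(f\phi)$. This function is locally bounded. For large $r$ we have $L(r\phi)\ge\sqrt\omega\,\phi$, so the maximum principle gives $\zeta=O(1+r)$. Integrating $\mc L\zeta=f-kW\zeta$ from either end shows that $\zeta\in\mc X$. Thus the derivative is an isomorphism. The implicit function theorem and uniqueness give smoothness, $z\in\mc X$, and the first two identities. Tameness follows from the equation for $z$.

For the last identity, pair $L\partial_\omega^2\phi=\phi(-2z+k(k+1)Wz^2)$ with $\phi z$ and use $L(\phi z)=-\phi$.
\end{proof}

\subsection{The Poho\v{z}aev function}
Put $\kappa=2k(1-s)/(k+2)>0$ and $\sigma=(2-\alpha)B+\kappa W$. Differentiating \eqref{ric}, we get
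\begin{equation}\label{poh}
(\mc L+kW)\Bigl(\frac2k-q\Bigr)=2\omega-(2-\alpha)B,\qquad\partial_\tau(\mu r^{-2}\Pi)=\mu(\sigma-2\omega).
\end{equation}
Hence $2\omega=\av\sigma$, and
\begin{equation}\label{Pi}
\Pi=\Pi_B+\Pi_W,\qquad\Pi_B:=(2-\alpha)\mc IB>0,\qquad\Pi_W:=\kappa\,\mc IW>0.
\end{equation}
In particular $\dot q>\eta>0$, and $\dot q\sim\Pi\sim\sqrt\omega\,r$ at infinity.

For $\nu\in\R$, put $\Pi_\nu=\Pi+\lambda-1+\nu/2$. Combining \eqref{poh} with \eqref{ric} gives
\begin{equation}\label{nu}
\dot\Pi_\nu+(2\lambda-2-\nu)\Pi_\nu=-\alpha r^2B-(N-\nu)\eta-(\nu-1)\dot q-\frac{\nu^2-(N-2)^2}2.
\end{equation}
Multiplying by $\mu r^{-2-\nu}$ and integrating from infinity, with $\nu=1$ and $\nu=2$, we obtain
\begin{equation}\label{low}
\Pi+\lambda>\tfrac12\quad(N\le3),\qquad\Pi+\lambda>0\quad(N=4).
\end{equation}

\begin{lemma}\label{rho}
The function $\varrho:=\dot q/q$ satisfies $0<\varrho<2$.
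\end{lemma}

\begin{proof}
The limits of $\varrho$ at $r=0$ and $r=\infty$ are $2-\alpha$ and $1$. By \eqref{ric},
\begin{equation}\label{rho1}
\dot\varrho=(2-\varrho)(\varrho+N-2)+2q(\varrho-1)-kr^2W-\alpha r^2B/q.
\end{equation}
Hence, at a critical point of $\varrho$,
\begin{equation}\label{rho2}
\ddot\varrho=2q\varrho(\varrho-1)-(2-kq)kr^2W-(2-\alpha-\varrho)\alpha r^2B/q.
\end{equation}
At a maximum with $\varrho\ge2$, \eqref{rho1} would give $kr^2W<2q(\varrho-1)$. Then \eqref{rho2} would give $\ddot\varrho>0$, which is impossible.
\end{proof}

\begin{lemma}\label{uni}
If $s>0$, the function $qr^\alpha W$ first increases strictly and then decreases strictly.
\end{lemma}

\begin{proof}
Put $y=kq$, so that $\dot y=\varrho y>0$. The logarithmic derivative of our function is $\varrho+\alpha-y$. It is positive for small $r$ and negative for large $r$. It suffices to exclude a point $\tau_0$ at which
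\[
\varrho=y-\alpha,\qquad\dot\varrho\ge\varrho y.
\]

\textbf{Case 1:} $y<2$ and $\varrho<1$ at $\tau_0$. Then $\varrho$ has a local minimum to the left of $\tau_0$, with value below $\min\{1,2-\alpha\}$. There \eqref{rho2} gives $\ddot\varrho<0$, a contradiction.

\textbf{Case 2:} $y\ge2$ or $\varrho\ge1$ at $\tau_0$. Put
\[
P=r^{-2}\Pi,\qquad w=\dot P/P,\qquad\Lambda=(1+w)\Pi/\eta,\qquad F=-\dot\sigma=\alpha(2-\alpha)B+\kappa yW.
\]
Lemma~\ref{rho} gives $\dot F\le(2-y)_+F$. By \eqref{poh} we have $w+2\lambda=(\sigma-2\omega)/P$. So $w\to-\alpha$ as $r\to0$, and
\[
\dot w=2\dot q-F/P-w(w+2\lambda),\qquad\ddot q=(2+w)\Pi+(2-y)\eta.
\]
Consider a critical point of $w$ with $w\ge0$. There $\ddot w=2\ddot q+2\dot qw+(wF-\dot F)/P$. If $y\le2$, then $\lambda\ge s>0$, so $F/P\le2\dot q$ and $\ddot w\ge2y\Pi>0$. If $y\ge2$, then $\ddot w\ge2\eta(2\Lambda+w+2-y)$. Therefore
\begin{equation}\label{nomax}
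\dot w=0,\quad w\ge0,\quad2\Lambda+w+2-y>0\quad\Longrightarrow\quad\ddot w>0.
\end{equation}

At $\tau_0$ we have $\ddot q\ge(\varrho+y)\dot q$, that is,
\[
w\Pi\ge(\varrho+y-2)\Pi+(\varrho+2y-2)\eta\ge(y-2)_+\Pi+\eta.
\]
Thus $w>(y-2)_+$ and $\Lambda>1$ at $\tau_0$. If $\dot w(\tau_0)<0$, then $w$ has an earlier local maximum with $w>(y-2)_+$, contrary to \eqref{nomax}. Hence $\dot w(\tau_0)\ge0$.

As long as $\dot w\ge0$ to the right of $\tau_0$, the identity $\partial_\tau\log(\Pi/\eta)=w+y$ gives $2\dot\Lambda\ge2y\Lambda>\dot y$. So $2\Lambda+w+2-y$ stays positive. By \eqref{nomax}, $w$ increases forever. This contradicts $P\to0$ as $r\to\infty$.
\end{proof}

\subsection{The frequency derivative}

\begin{lemma}\label{zmon}
The function $z$ is nonincreasing and nonconstant.
\end{lemma}

\begin{proof}
It is nonconstant by \eqref{z}. Suppose that $(a,b)$ is a maximal interval, possibly unbounded, on which $\dot z>0$. Let $\bar z$ be the mean of $z$ on $(a,b)$ with respect to $W\,dm$. Since $W$ decreases, $\int_a^b(z-\bar z)\,dm>0$. The flux $\mu r^{-2}\dot z$ vanishes at both ends, so
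\[
\int_a^br^{-2}\dot z^2dm=\int_a^b(z-\bar z)(kWz-1)\,dm<k\int_a^bW(z-\bar z)^2dm.
\]
Extend $z|_{(a,b)}$ continuously by constants, and subtract a constant to obtain $\psi$ with $\av{W\psi}=0$. Then $\bb{\dot\psi^2}<k\av{W\psi^2}$. This contradicts \eqref{morse} for $w=\phi\psi$.
\end{proof}

Pair the first identity in \eqref{poh} with $z$, and use $\av q=N/2$ and $2\omega=\av\sigma$. This gives
\begin{equation}\label{slope}
\kappa\av W\av z=-s+(2-\alpha)\av{B(z-\av z)}.
\end{equation}
The last term is positive by Lemma~\ref{zmon}.

\section{The third variation at a critical frequency}\label{s3}

Throughout this section and the next, $s>0$ and $M'(\omega)=0$.

\subsection{Transport variables}
Define
\[
h=\frac1\mu\int_{-\infty}^\tau z\,dm,\qquad g=\dot h,\qquad\ell=\frac12\dot g-g.
\]
Since $\av z=0$, Lemma~\ref{zmon} gives $h>0$, and $h\to z|_{r=0}/N>0$ as $r\to0$. Moreover,
\begin{equation}\label{hg}
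z=2\lambda h+g,\qquad\partial_\tau(\mu g)=\mu(\dot z+2\dot qh).
\end{equation}
It follows that $h$ is tame. As $r\to\infty$, \eqref{z} and \eqref{tail} give $z\sim\dot z\sim-r/(2\sqrt\omega)$, then $h\to1/(4\omega)$, and then $g\to0$ by \eqref{hg}.

For the moment let $h$ be an arbitrary function, and let $z=2\lambda h+\dot h$. We shall use paths of positive functions
\[
\phi^\ve=\phi\,(1+\tfrac12\ve z+\ve^2z_2+\cdots),\qquad\|\phi^\ve\|_{L^2}=\|\phi\|_{L^2}.
\]
The constraint gives $\av{z_2}=-\av{z^2}/8$. The coefficients of $\ve^2$ and $\ve^3$ in $2S_\omega(\phi^\ve)/M$ are
\begin{equation}\label{taylor}
\frac{(L(\phi z),\phi z)}{4M}\quad\text{and}\quad\frac{(L(\phi z),\phi z_2)}M-\frac{k(k+1)}{24}\av{Wz^3}.
\end{equation}
For the actual $z$ we have $L(\phi z)=-\phi$. By \eqref{z}, the two coefficients then equal
\begin{equation}\label{coef}
0\quad\text{and}\quad M''/(48M).
\end{equation}

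Each path below is first constructed from a generator ($j$ or $h$) which is constant near $r=0$ and near $r=\infty$. It is then smooth in $H^1$, because $\partial_\tau^n\phi\in H^1$ for all $n$. The $\ve$-derivatives of $\log\phi^\ve$ are polynomially bounded, so the term $\|\phi^\ve\|_{L^{p+1}}^{p+1}$ can be differentiated under the integral for every $p>1$. The resulting formulas for \eqref{taylor} extend to tame generators: cut off the derivative of the generator and use dominated convergence.

\subsection{Proof of Theorem~\ref{fold} for $N=1$}
Here $k>4$ and $\alpha<1$. Put $j=h+g$, so that $h=r^{-1}\int_0^rj\,dr$. With $J=1+\ve j$, define
\[
\tilde r=\int_0^r\frac{dr}J,\qquad\phi^\ve(\tilde r)=J^{1/2}\phi(r),\qquad R=r/\tilde r.
\]
This path preserves the mass, and
\[
\frac2MS_\omega(\phi^\ve)-\omega=\av{(J\phi'/\phi+J'/2)^2}-\av{BR^\alpha}-\frac2{k+2}\av{WJ^{k/2}}.
\]
The first term is quadratic in $\ve$. Furthermore $R=1+\ve h-\ve^2v_2+\ve^3v_3+\cdots$, where
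\[
v_2=\frac1r\int_0^rj^2dt-h^2\ge0,\qquad v_3=\frac1r\int_0^rj(t)\bigl(j(t)-h(r)\bigr)^2dt.
\]
The coefficient of $\ve^2$ is therefore
\[
\mc Q(j)=\av{(j\phi'/\phi+j'/2)^2}-\frac2{k+2}\binom{k/2}2\av{Wj^2}+\alpha\Bigl\langle B\Bigl(\frac1r\int_0^rj^2dt-\frac{1+\alpha}2h^2\Bigr)\Bigr\rangle.
\]

We have $(Lw,w)\ge0$ for every $w\perp\phi$. Indeed, adding a multiple of $\partial_\omega\phi$ to $w$ does not change this form. Since $(\partial_\omega\phi,\phi^p)=M/k\ne0$, we can choose the multiple so that \eqref{morse} applies. Hence $\mc Q\ge0$ on tame functions and, by approximation, $\mc Q(|j|)\ge0=\mc Q(j)$.

Replacing $j$ by $|j|$ affects only the term containing $h^2$, and it strictly lowers $\mc Q$ if $j$ changes sign. As $j>0$ near the origin, we conclude that $j\ge0$. Thus $v_3\ge0$, and \eqref{coef} yields
\[
-\frac{M''}{48M}=\frac2{k+2}\binom{k/2}3\av{Wj^3}+\Bigl\langle B\Bigl(\alpha v_3+\alpha(1-\alpha)hv_2+\binom\alpha3h^3\Bigr)\Bigr\rangle>0.\qed
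\]

\subsection{A cubic identity}
From now on $N\ge2$. Put
\begin{gather*}
U=\tfrac32\Pi+\tfrac{4-k}4\eta,\qquad C_+=\tfrac12\alpha(2-\alpha)r^2B,\qquad C_-=\tfrac12ks(k+2)q\eta,\\
c_0=\frac{4-k}6+\frac{(k-2)ks}4,\qquad X=\frac gh,\qquad Y=\frac\ell h.
\end{gather*}
Note that $X\to0$ at both ends and that $\dot X=2Y+2X-X^2$.

\begin{proposition}\label{cubic}
We have
\begin{equation}\label{Theta}
\Theta:=Ug-\lambda\ell-\frac12\dot\ell=\frac{r^2}\mu\int_{-\infty}^\tau(C_+-C_-)h\,r^{-2}dm,\qquad\bb{(C_+-C_-)h}=0,
\end{equation}
and
\begin{equation}\label{base}
-\frac{M''}{48M}>\BB{h^3\Bigl\{\mc K_0+(X^2-2X^3)\Pi+\Bigl((c_0+ks)X^2+\tfrac{(k-4)(k+10)}{24}X^3\Bigr)\eta\Bigr\}},
\end{equation}
where $\mc K_0=\frac23Y^2-4XY^2-\frac{11}3X^2Y-X^3$.
\end{proposition}

\begin{proof}
Let $R=e^{\ve h}$, $K=(1-\ve g)^{-1}$, and $\phi^\ve(r/R)=R^{N/2}K^{1/2}\phi(r)$. This path preserves the mass, and
\[
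\frac2MS_\omega(\phi^\ve)-\omega=\BB{R^2\bigl(\tfrac N2-\lambda K-\tfrac12\dot K\bigr)^2-r^2BR^\alpha-\tfrac2k\eta R^\beta K^{k/2}}.
\]
By \eqref{nu} with $\nu=0$, the first term in the bracket equals
\begin{align*}
&R^2\Bigl\{\tfrac14\dot K^2-\tfrac\ve2(K^2-1)\dot g+\ve^2g^2+\tfrac12\dot q(K^2-1-2\ve g)+\tfrac\alpha2r^2B+(\tfrac N2+\ve g)\eta\Bigr\}\\
&\quad+\frac{r^2}{2\mu}\partial_\tau\Bigl\{\mu r^{-2}R^2\bigl(\lambda K^2-(N-1)K+\Pi_0-\ve g\bigr)\Bigr\}.
\end{align*}
The second line contributes nothing to the integral.

Expand in $\ve$, and use $\bb{\eta(Nf+\dot f)}=(k+2)\bb{q\eta f}$ for $f=h^2,h^3$. The coefficient of $\ve^2$ is $\bb{\ell^2+Ug^2+(C_+-C_-)h^2}$. The coefficient of $\ve^3$ is $\bb{\mc T}$, where
\begin{align*}
\mc T={}&2h\ell^2+4g\ell^2+5g^2\ell+g^3+\dot q(3hg^2+2g^3)\\
&-\Bigl(\tfrac{\beta(k+2)}4hg^2+\tfrac{(k+2)(k+4)}{24}g^3\Bigr)\eta+\Bigl(\tfrac{2+\alpha}3C_+-\tfrac{2+\beta}3C_-\Bigr)h^3.
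\end{align*}

The quadratic formula holds for every tame $h$, so we may polarize it. Since $L(\phi z)=-\phi$ and $\av{2\lambda\psi+\dot\psi}=0$, we get
\[
\bb{\ell(\tfrac12\ddot\psi-\dot\psi)+Ug\dot\psi+(C_+-C_-)h\psi}=0
\]
for every tame $\psi$. This proves \eqref{Theta}. The choice $\psi=h^2$ gives
\[
\bb{2h\ell^2+g^2\ell+2Uhg^2+(C_+-C_-)h^3}=0.
\]
Add $4/3$ times this identity to $-M''/(48M)=-\bb{\mc T}$. The result is the right side of \eqref{base} plus the positive quantity $\frac13\bb{((2-\alpha)C_++ksC_-)h^3}$.
\end{proof}

\section{The sign of the third variation}\label{s4}

\subsection{Estimates of the nonlocal terms}
Put $D=Nh+g=z+2qh$. From \eqref{slope}, \eqref{z}, and integration by parts,
\[
\alpha(2-\alpha)\av{Bh}=s,\qquad\frac{k^2}{k+2}\av{WD}=k\av{Wz}=1.
\]
Define
\[
\Sigma=\alpha(2-\alpha)\mc I(Bh),\qquad\Gamma=\frac{k^2}{k+2}\mc I(WD).
\]
We have
\begin{equation}\label{WD}
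\partial_\tau(\mu Wh)=\mu W\bigl(D-(k+2)qh\bigr).
\end{equation}
Together with \eqref{z}, \eqref{hg}, and \eqref{Theta}, this yields
\begin{align}
\Gamma&=-\dot z-2\eta h=2\Pi h-2\lambda g-\dot g,\label{G}\\
2\Theta&=\Sigma-s\Gamma+ks\,\eta h.\label{TS}
\end{align}
In particular, $\Gamma\ge-2\eta h$.

\begin{lemma}\label{D}
We have $D>0$. If $k\ge2$, then $WD$ is nonincreasing. If $k<2$, then $WD$ is nonincreasing wherever $(2-k)X\le2ks$.
\end{lemma}

\begin{proof}
By \eqref{hg}, $\partial_\tau(\phi^2D)=\phi^2(\dot z+2qh(\varrho-N))<0$. Since $\phi^2D\to0$ at infinity, $D>0$. For $k\ge2$, write $WD=\phi^{k-2}\cdot\phi^2D$. For $k<2$, use
\[
\partial_\tau(WD)=W\bigl\{\dot z+qh\bigl(2\varrho-4-2ks+(2-k)X\bigr)\bigr\}.\qedhere
\]
\end{proof}

\begin{lemma}\label{shape}
There is $\tau_*\in[-\infty,\infty]$ such that $g\ge0$ for $\tau<\tau_*$ and $g\le0$ for $\tau>\tau_*$.
\end{lemma}

\begin{proof}
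The ratio $C_-/C_+$ is a multiple of $qr^\alpha W$, which tends to zero at both ends. By Lemma~\ref{uni} and \eqref{Theta}, the signs of $C_+-C_-$ are $+,-,+$. Hence $\Theta$ is first positive and then negative.

On a maximal interval where $g\ne0$,
\[
\int\Theta g\,r^{-2}dm=\int(\ell^2+Ug^2)r^{-2}dm=\int\bigl(\tfrac14\dot g^2+(\lambda+U)g^2\bigr)r^{-2}dm.
\]
We claim that this is positive. If $k\le4$, then $U>0$. If $k>4$, then $N=2$. Since $\dot\eta=(2-kq)\eta$ and $\eta<\dot q$, we have $\eta\le2q-kq^2/2$ while $kq\le2$, and $\eta$ decreases afterwards. Thus $\eta\le2/k$, and \eqref{low} gives $\lambda+U>\frac12-\frac{k-4}{2k}>0$.

So every such interval contains a point where $\Theta$ and $g$ have the same sign. A negative interval therefore cannot precede a positive one.
\end{proof}

\begin{lemma}\label{Gup}
Let $\tau<\tau_*$.
\begin{itemize}
\item[(i)] If $k\ge2$ and $s\le\frac12$, then $(\frac12-s)\Gamma\le2h\Pi_W$.
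\item[(ii)] If $k<2$ and $0\le c\le\frac7{12}-s$, then $c\,\Gamma\le h(\frac{13}6\Pi_W+\frac34c\,\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{WD} and the monotonicity of $h$ on $(-\infty,\tau)$,
\[
\int_{-\infty}^\tau WD\,dm\le h\Bigl((k+2)\int_{-\infty}^\tau qW\,dm+\mu W\Bigr)=Nh\int_{-\infty}^\tau W\,dm.
\]
Since $D>0$, \eqref{I} now gives
\begin{equation}\label{G1}
\frac\Gamma h\le\frac{2\beta k}{k+2}\Bigl(\mc IW+\frac{r^2m}\mu\int_\tau^\infty W\,dm\Bigr).
\end{equation}
Here $\frac{2\beta k}{k+2}\mc IW=\frac\beta{1-s}\Pi_W$, and $\mc IW\ge\frac{r^2m}\mu\int_\tau^\infty(W(\tau)-W)\,dm$.

The function $q$ increases, while $qr^{-N}$ decreases by Lemma~\ref{rho}. From $\mu=\int_{-\infty}^\tau2\lambda\,dm$ and $\phi^2=\int_\tau^\infty2q\phi^2d\tau$ we get
\[
2\lambda m\le\mu\le2q\bar m.
\]
Hence $\mu/m$ is nonincreasing and $2q\ge Nm$. Therefore
\begin{equation}\label{dW}
-\frac{d\log W}{dm}=\frac{kq}\mu\ge\max\Bigl\{\frac k{2\bar m},\frac{\beta m}\mu\Bigr\}.
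\end{equation}

(i) For $k\ge2$, \eqref{dW} shows that $W/\bar m$ is nonincreasing. So $\int_\tau^\infty W\,dm\le W\bar m/2$, and \eqref{G1} gives $\Gamma\le2\beta h\Pi_W/(1-s)$. It remains to use $\beta=2N/(N-2s)\le2/(1-s)$ and $1-2s\le(1-s)^2$.

(ii) For $\tau'>\tau$, \eqref{dW} gives $W(\tau')\le W\exp(-\beta m(m(\tau')-m)/\mu)$, where functions without an argument are evaluated at $\tau$. Thus
\begin{align*}
\int_\tau^\infty\bigl(\tfrac{13}7W-\tfrac67W(\tau)\bigr)dm
&\le\frac{\mu W}{\beta m}\int_0^\infty\bigl(\tfrac{13}7e^{-t}-\tfrac67\bigr)_+dt\\
&=\frac{\mu W}{\beta m}\bigl(1-\tfrac67\log\tfrac{13}6\bigr)\le\frac{3\mu W}{8\beta m}.
\end{align*}
Hence $\Gamma/h\le\frac{13}7\frac\beta{1-s}\Pi_W+\frac34\eta$. Since $k<2$ forces $N\ge3$, we have $\beta\le6/(3-2s)$. This implies $(\frac7{12}-s)\frac\beta{1-s}\le\frac76$.
\end{proof}

\subsection{A maximum principle}

\begin{lemma}\label{alt}
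At least one of the following holds on the whole line.
\begin{itemize}
\item[(A)] $\Gamma\ge0$ and $N\le4$. Moreover, either $k\ge2$, or $N=4$ and $s>\frac12$.
\item[(B)] $k<2$ and $X\le1$. Moreover, $s\le\frac7{12}$ or $\Gamma\ge0$.
\item[(C)] $k<2$, $s>\frac7{12}$, and $X\le\max\{\frac12,2(1-s)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $k\ge2$, then $N\le3$, and (A) follows from Lemma~\ref{D} and \eqref{I}. Let $k<2$, and put $\theta=\sup X$ and $\theta'=\sup(-X)$. We may assume $\theta>\frac12$, since otherwise (B) or (C) holds.

At a critical point of $X$ we have $\dot g=hX^2$ and $\ddot g=h(\ddot X+X^3)$. So \eqref{Theta} and \eqref{G} give
\[
2\Theta/h=2UX-\tfrac12\ddot X+(1-\tfrac X2)(2\Pi-\Gamma/h).
\]
Comparison with \eqref{TS} shows that, at such a point,
\begin{equation}\label{mp}
(2X+2)\Pi+\bigl(\tfrac{4-k}2X-ks\bigr)\eta-\tfrac12\ddot X=\frac\Sigma h+\bigl(1-s-\tfrac X2\bigr)\frac\Gamma h.
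\end{equation}
In the next two steps $\tau_1<\tau<\tau_2$, and subscripts denote values at $\tau_1$ and $\tau_2$.

\emph{Step 1: $\theta'\le1+\frac12(\theta-\alpha)_+$.} Suppose $\theta'>0$. Then $\tau_*$ is finite, and $\Gamma(\tau_*)>0$ by \eqref{G}. By Lemma~\ref{D}, $\mu r^{-2}\Gamma$ is a concave function of $m$ for $\tau>\tau_*$, and it vanishes at $m=1$. So $\Gamma\ge0$ there.

For $\tau>\tau_*$ we have $h_2\le h$ and $h_1\ge he^{-\theta(\tau-\tau_1)}$. Hence
\[
\alpha(B_1h_1-B_2h_2)\ge-\alpha hB(\theta-\alpha)_+(\tau-\tau_1)\ge-h(\theta-\alpha)_+(B_1-B_2).
\]
This gives $\Sigma\ge-(\theta-\alpha)_+h\Pi_B$. At the minimum of $X$, \eqref{mp} now yields $2-2\theta'\ge-(\theta-\alpha)_+$.

\emph{Step 2: the maximum of $X$.} For $\tau<\tau_*$ we have $h_1\le h$ and $h_2\ge h(1-\theta'(\tau_2-\tau))$. Since
\begin{equation}\label{BL}
\alpha B_2(\tau_2-\tau_1)\le B_1-B_2,
\end{equation}
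it follows that $\Sigma\le(\alpha+\theta')h\Pi_B$. Step~1 and $\theta>\frac12$ imply $\alpha+\theta'\le2\theta+2$. So at the maximum of $X$,
\begin{equation}\label{mp2}
(2\theta+2)\Pi_W+\bigl(\tfrac{4-k}2\theta-ks\bigr)\eta\le\bigl(1-s-\tfrac\theta2\bigr)\frac\Gamma h.
\end{equation}

Suppose first that $\theta\le2(1-s)$. If also $\theta>1$, then $s<\frac12$, and the left side of \eqref{mp2} is at least $4\Pi_W+(1-2s)\eta$. By Lemma~\ref{Gup}~(ii), the right side is at most $\frac{13}6\Pi_W+\frac38(1-2s)\eta$. This is impossible. Thus $\theta\le1$, and (B) or (C) holds.

Suppose next that $\theta>2(1-s)$. Inserting $\Gamma\ge-2\eta h$ in \eqref{mp2} gives $(2-k)\theta<2ks$. Hence $\Gamma\ge0$ everywhere, by Lemma~\ref{D}. Using \eqref{mp2} again, we get $(4-k)\theta<2ks=Nk-4$. If $\theta\le1$, then (B) holds. Otherwise $(N+1)k>8$. As $k<\min\{2,4/(N-2)\}$, this forces $N=4$ and $s>\frac34$, so (A) holds.
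\end{proof}

\subsection{Proof of Theorem~\ref{fold} for $N\ge2$}

\emph{Step 1: three multipliers.} Let $\Upsilon_0,\Upsilon_1,\Upsilon_2$ be nonnegative, locally Lipschitz functions of $X$ which vanish for $X\le0$. Put
\[
T\Upsilon=\tfrac12\Upsilon'\dot X+(X-1)\Upsilon,\qquad T_1\Upsilon=\tfrac12\Upsilon'\dot X+(\tfrac32X-1)\Upsilon.
\]
Then
\[
T(X^2)=2XY+X^2,\quad T(1)=X-1,\quad T_1(X^3)=3X^2Y+2X^3,\quad T_1(1)=\tfrac32X-1.
\]
Multiply the definition of $\Theta$ by $h^2\Upsilon_0$, \eqref{G} by $h^2\Upsilon_1$, and \eqref{low} by $h^3\Upsilon_2$. Integration by parts gives
\begin{gather*}
\bb{h^3(Y\,T\Upsilon_0+UX\Upsilon_0)-h^2\Theta\Upsilon_0}=0,\qquad
\bb{h^3(X\,T\Upsilon_1+\Pi\Upsilon_1)-\tfrac12h^2\Gamma\Upsilon_1}=0,\\
\bb{h^3(T_1\Upsilon_2-\Pi\Upsilon_2)}\le0.
\end{gather*}
For $N\ge5$ we shall take $\Upsilon_2=0$. Adding these relations to \eqref{base} and using \eqref{TS}, we obtain
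\begin{equation}\label{master}
-\frac{M''}{48M}>\bb{h^3(\mc K+\mc A\Pi+\mc B\eta)}-\frac12\bb{h^2\bigl(\Upsilon_0\Sigma+(\Upsilon_1-s\Upsilon_0)\Gamma\bigr)},
\end{equation}
where
\begin{align*}
\mc K&=\mc K_0+Y\,T\Upsilon_0+X\,T\Upsilon_1+T_1\Upsilon_2,\\
\mc A&=X^2-2X^3+\tfrac32X\Upsilon_0+\Upsilon_1-\Upsilon_2,\\
\mc B&=(c_0+ks)X^2+\tfrac{(k-4)(k+10)}{24}X^3+\bigl(\tfrac{4-k}4X-\tfrac{ks}2\bigr)\Upsilon_0.
\end{align*}
We shall choose the multipliers so that $\Upsilon_0\le\frac73X_+^2$ and, pointwise,
\begin{equation}\label{goal}
\mc K\ge0,\qquad\mc A\ge\Upsilon_0+\tfrac12X_+^3+2X_-^3,\qquad\frac{\Upsilon_1-s\Upsilon_0}{2h}\,\Gamma\le\mc A\Pi_W+\mc B\eta.
\end{equation}
Here $X_\pm=\max\{\pm X,0\}$.

\emph{Step 2: these inequalities suffice.} For $\tau<\tau_*$, Lemma~\ref{shape} and \eqref{I} give
\[
\Sigma\le\alpha h\Pi_B+\alpha(2-\alpha)\frac{r^2}\mu\iint_{\tau_1<\tau<\tau_2}B(\tau_2)\Bigl(\int_{\tau_1}^{\tau_2}g_-\Bigr)dm(\tau_1)\,dm(\tau_2).
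\]
Young's inequality $\frac76a^2b\le\frac12a^3+2b^3$ for $a,b\ge0$ implies
\[
\frac76\int_{\tau_1}^{\tau_2}g_+^2\int_{\tau_1}^{\tau_2}g_-\le(\tau_2-\tau_1)\int_{\tau_1}^{\tau_2}\bigl(\tfrac12g_+^3+2g_-^3\bigr).
\]
We have $\frac12h^2\Upsilon_0\le\frac76g_+^2$ and $\alpha<2$. So Fubini's theorem and \eqref{BL} yield
\[
\tfrac12\bb{h^2\Upsilon_0\Sigma}\le\bb{h^3\Pi_B(\Upsilon_0+\tfrac12X_+^3+2X_-^3)}.
\]
Thus \eqref{goal} makes the right side of \eqref{master} nonnegative.

\emph{Step 3: the region $X\le0$.} Here
\[
\mc K=\tfrac23Y^2+|X|\bigl(4Y^2+\tfrac{11}3XY+X^2\bigr)\ge0,\qquad\mc A=X^2+2X_-^3.
\]
It remains to see that $\mc B\ge0$. For $2\le k\le4$ we clearly have $c_0\ge0$. For $k<2$,
\begin{equation}\label{c0}
c_0\ge\frac{4-k}6-\frac{k(2-k)}4\ge\frac29.
\end{equation}
So $\mc B\ge0$ if $k\le4$. If $k>4$, then $N=2$ and $ks=k-2$. Since $D>0$ gives $|X|<2$, we get $\mc B\ge\frac16(k^2-4k+18)X^2\ge0$.

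\emph{Step 4: the region $X>0$ in cases \textup{(B)} and \textup{(C)}.} Take
\[
\Upsilon_0=2X^2,\qquad\Upsilon_1=(1+u)X^2,\qquad\Upsilon_2=0,
\]
with $u=\frac16$ in case (B) and $u=\min\{2s-1,\frac56\}$ in case (C). Then
\begin{gather*}
\mc K=\tfrac23Y^2+(2u+\tfrac13)X^2Y+uX^3,\qquad\mc A=(2+u)X^2+X^3,\\
\mc B=c_0X^2+\tfrac{(k-2)(k-4)}{24}X^3\ge c_0X^2.
\end{gather*}
The inequality for $\mc A$ is clear. As $u\ge\frac16$, we have $(2u+\frac13)^2\le u(4u+2)$. Hence $\mc K\ge0$ provided $(4u+2)X\le\frac83$. This holds in case (B). It also holds in case (C), where $X\le\max\{\frac12,1-u\}$ and $u\le\frac56$.

The left side of the last inequality in \eqref{goal} is $(\frac{1+u}2-s)X^2\Gamma/h$. In case (C) it is at most $\frac16X^2\eta$, because $\Gamma\ge-2\eta h$; so \eqref{c0} suffices. In case (B) with $s>\frac7{12}$ it is nonpositive. In case (B) with $s\le\frac7{12}$, Lemma~\ref{Gup}~(ii) reduces the claim to $c_0\ge\frac34(\frac7{12}-s)$. Now $k\le\min\{2,4/(3-2s)\}\le\frac43(1+s)$, so
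\[
c_0\ge\frac{4-k}6-\frac s4\ge\frac49-\frac{17}{36}s\ge\frac34\Bigl(\frac7{12}-s\Bigr).
\]

\emph{Step 5: the region $X>0$ in case \textup{(A)}.} Take
\[
(\Upsilon_0,\Upsilon_1,\Upsilon_2)=\begin{cases}\bigl(2X^2,\ X^2,\ \frac19X^3\bigr),&0<X\le1,\\[2pt]
\bigl(\frac73X^2-\frac13,\ \frac12X^2+\frac12,\ \frac49X^3-\frac13\bigr),&X\ge1.\end{cases}
\]
For $X\le1$ we find
\[
\mc K=\tfrac23Y^2+\tfrac23X^2Y+\tfrac29X^3\ge0,\qquad\mc A=\Upsilon_0+\tfrac89X^3.
\]
For $X\ge1$ we find
\[
\mc K=\tfrac23(1+X)Y^2+\bigl(X^2-\tfrac13(X-1)\bigr)Y+\tfrac1{18}(7X^3+9X^2-18X+6).
\]
The coefficient of $Y$ lies between $0$ and $X^2$. Therefore $\mc K\ge0$, because
\begin{align*}
4(1+X)(7X^3+9X^2-18X+6)-27X^4&=X^4+64X^3-36X^2-48X+24\\
&\ge28X^2-48X+24>0.
\end{align*}
In the same range,
\[
18\bigl(\mc A-\Upsilon_0-\tfrac12X^3\bigr)=10(X-1)^3+15(X-1)^2-9(X-1)+7>0.
\]

In both ranges $\Upsilon_1\le\frac12\Upsilon_0$. Since $\Gamma\ge0$, Lemma~\ref{Gup}~(i) gives
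\[
\frac{\Upsilon_1-s\Upsilon_0}{2h}\,\Gamma\le\Upsilon_0\Pi_W\le\mc A\Pi_W.
\]
It remains to prove $\mc B\ge0$. We compute
\[
\mc B=\begin{cases}c_0X^2+\frac{(k-2)(k-4)}{24}X^3,&X\le1,\\[2pt]
\frac{(k-4)^2}{24}X^3+\bigl(c_0-\frac{ks}6\bigr)X^2+\frac{k-4}{12}X+\frac{ks}6,&X\ge1.\end{cases}
\]
In both ranges this gives
\[
24\,\mc B/X^2\ge E:=4(4-k)+2(3k-8)ks-\bigl((k-2)(4-k)\bigr)_+.
\]
We check that $E\ge0$ in each case.
\begin{itemize}
\item If $k<2$, then $N=4$ and $ks=2k-2$, so $E=12(k-2)^2$.
\item If $2\le k\le\frac83$, then $2ks\le3k-4$. So $E\ge\frac{16}3-(8-3k)(3k-4)-1\ge\frac13$.
\item If $\frac83\le k\le4$, then $E\ge(4-k)(6-k)$.
\item If $k>4$, then $E=2(3k-8)(k-2)-4(k-4)>0$.
\end{itemize}
Thus \eqref{goal} holds in all cases, and $M''(\omega)<0$.\qed

\section{Multiplicity and stability of standing waves}\label{s5}

\begin{proof}[Proof of Theorem~\ref{main}]
Smoothness was proved in Lemma~\ref{smooth}. Put $A=\|\phi_\omega\|_{L^{p+1}}^{p+1}$. The Nehari characterization says that
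\[
A^{k/(k+2)}=\inf_{w\ne0}\frac{\int(|\nabla w|^2-B|w|^2+\omega|w|^2)\,dx}{\|w\|_{L^{p+1}}^2}.
\]
Testing with the first eigenfunction of $-\Delta-B$ gives $A\le C(\omega-\omega_0)^{1+2/k}$. Since $(\omega-\omega_0)M\le A$, we have $M\to0$ as $\omega\searrow\omega_0$.

As $\omega\to\infty$, we have $\int B|w|^2\le o(1)\int(|\nabla w|^2+\omega|w|^2)$ uniformly in $w$. Hence $\omega^{s-1}A\to\|Q\|_{L^{p+1}}^{p+1}$ and $\int B\phi_\omega^2=o(A)$. The identity $2\omega=\av\sigma$ reads $2\omega M=(2-\alpha)\int B\phi_\omega^2+\kappa A$. Comparing it with the same identity for $Q$, we get $\omega^sM\to\|Q\|_{L^2}^2$.

If $s\le0$, then \eqref{slope} gives $M'>0$. If $s>0$, then $M$ tends to zero at both ends, so it has a critical point. By Theorem~\ref{fold}, every critical point is a nondegenerate local maximum. Between two of them there would be a local minimum, so there is only one.
\end{proof}

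\begin{proof}[Proof of Corollary~\ref{cor}]
Testing \eqref{sp} with the positive first eigenfunction of $-\Delta-B$ shows that a positive solution requires $\omega>\omega_0$. The count now follows from Proposition~\ref{known} and Theorem~\ref{main}. Finally, $Lw\in\R\phi_\omega$ means $w\in\R\,\partial_\omega\phi_\omega$, and $\partial_\omega\phi_\omega\perp\phi_\omega$ exactly when $M'(\omega)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
Equation \eqref{nls} is locally well-posed in $H^1$, with conserved mass and energy \cite{C}, and its energy is of class $C^2$. We use the following criteria for a $C^3$ branch of real profiles with the spectral properties of Proposition~\ref{known}. Let $d(\omega)=S_\omega(\phi_\omega)$. The standing wave is stable if $d''>0$ and unstable if $d''<0$ \cite{GSS}. It is also unstable if $d''=0$ and $d'''\ne0$ \cite[Corollary~2]{Ma}. Our branch is smooth by Lemma~\ref{smooth}, and $d'=M/2$. The assertion follows from Theorem~\ref{main}.
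\end{proof}

\begin{remark}
For $p>1+4/N$, scaling gives $\omega_*=c(N,\alpha,p)\,\gamma^{2/(2-\alpha)}$. Our proof does not give a formula for the constant. Nor does it decide whether the instability is by finite-time blowup for every $\omega\ge\omega_*$.
\end{remark}

\end{document}
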